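\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}[theorem]{Algorithm}

\newcommand{\size}{\operatorname{size}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{value}}
\newcommand{\sold}{\operatorname{sold}}
\newcommand{\drift}{\operatorname{drift}}

\title{A Short Proof that the Hylland-Zeckhauser Scheme is in FIXP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hylland-Zeckhauser scheme solves a one-sided matching problem by letting agents buy lotteries with artificial money. Vazirani and Yannakakis proved that computing an exact equilibrium of this market is in FIXP. Their proof is a case analysis of local exchanges of goods; a later one, by Filos-Ratsikas, Hansen, H{\o}gh and Hollender, rests on a general gadget for solving convex programs.

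We give the following:
\begin{enumerate}
\item A self-contained, one-page proof of the theorem. It uses a division-free map of a cube, defined by three update rules, and needs no duality theory.
\item From the same argument, the guarantee that each agent gets a cheapest optimal bundle and that some good is free.
\item A converse: every equilibrium with these two properties comes from a fixed point of the map.
\end{enumerate}
\end{abstract}

\section{Introduction}
\label{sec.intro}

Hylland and Zeckhauser \cite{HZ} showed how to use prices to assign $n$ goods to $n$ agents when no real money may change hands. Each agent is given a token dollar and spends it on a lottery over the goods, at prices that clear the market. Vazirani and Yannakakis \cite{VY} studied the complexity of the Hylland-Zeckhauser (HZ) scheme. They gave an efficient algorithm for bivalued utilities and an instance with no rational equilibrium, and they proved that the general problem lies in the class FIXP of Etessami and Yannakakis \cite{EY}.

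This paper gives a simpler proof of the last result, which appears below as Theorem~\ref{thm.FIXP}. We write down a map that adds a ``drift'' to each variable and truncates the result to $[0,n]$. At a fixed point, a variable drifting up must equal $n$ and a variable drifting down must equal $0$. The equilibrium conditions follow from this observation one after another, each in a few lines.

\subsection{The obstacle, and three ways around it}

A proof of membership in FIXP needs an explicit continuous map, but an agent's demand is not a continuous function of the prices. It is the solution set of a linear program with two constraints, one on the size of her bundle and one on its cost.

The proof in \cite{VY} improves each bundle by a sequence of exchanges among pairs and triples of goods, using $O(n^4)$ operations in all. A potential argument shows that the exchanges cannot cancel one another. LP duality then sorts optimal bundles into four types, and an analysis of five cases shows that a bundle admitting no exchange is optimal.

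Filos-Ratsikas, Hansen, H{\o}gh and Hollender \cite{FHHH} gave a second proof, the simplest we know of. They follow the existence proof of \cite{HZ} and hand each agent's linear program to an \emph{OPT-gate}, a circuit that solves a convex program at every fixed point, provided an explicit Slater condition holds. A complete proof along this route comprises the construction of the gate, its correctness theorem, and the application to the market.

We instead give agent $i$ one extra variable, a weight $\lambda_i$ that converts her utility into dollars. She moves toward the goods that maximize $\lambda_i u_{ij}-p_j$, without regard to her budget. Her weight rises if she underspends and falls if she overspends. The one delicate case is an agent who never spends her whole dollar. With integer utilities, stopping her weight at $n$ is enough to make her buy only her favorite goods. The resulting map uses $O(n^2)$ operations, and no projection onto a simplex or budget set is needed.

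\subsection{Related work}

The individual devices we use have precedents. Truncated steps are the classical way to express a complementarity problem as a fixed point problem \cite{Eaves}. Multipliers stored as extra coordinates and updated by such steps also underlie the OPT-gate \cite{FHHH}. Adjusting utility weights until budgets balance goes back to Negishi \cite{Negishi}, and capped weights appear as pacing multipliers in auctions \cite{CKSS}.

For the HZ scheme itself, Braverman \cite{Braverman} proved that some equilibrium is supported by the VCG prices of weighted utilities $\lambda_i u_i$. He applies Brouwer's theorem to a family of smoothed maps of the weights and passes to a limit, a step that is not available in FIXP. Our weight plays the role of the reciprocal of the dual variable $\alpha_i$ of \cite{VY}, and the revenue argument in part~4 of Lemma~\ref{lem.feasible} is taken from that paper. Our contribution is the particular map, in which these devices can be verified directly.

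On the side of lower bounds, Chen, Chen, Peng and Yannakakis \cite{CCPY} proved that approximate HZ equilibria are PPAD-hard to compute. Liu, Tao and Yan \cite{LTY} recently showed that the exact problem is FIXP-hard; for membership they rely on \cite{VY}.

\section{The Hylland-Zeckhauser Scheme}
\label{sec.HZ}

There are $n$ agents and $n$ goods, and agent $i$ has a rational utility $u_{ij}$ for good $j$. A \emph{bundle} is a vector $y\in\mathbb{R}^n_{\ge 0}$ with $\sum_j y_j=1$. Agent $i$ values it at $u_i\cdot y$, and at prices $p$ it costs $p\cdot y$. For a non-negative $n\times n$ matrix $x$ with rows $x_i$, put
\[
\size(i)=\sum_j x_{ij},\qquad \cost(i)=p\cdot x_i,\qquad \val(i)=u_i\cdot x_i,\qquad \sold(j)=\sum_i x_{ij}.
\]
We say that $i$ \emph{buys} $j$ if $x_{ij}>0$. Her \emph{favorite} goods are those that maximize $u_{ij}$.

\begin{definition}
\label{def.eq}
A non-negative pair $(x,p)$ is an \emph{equilibrium} if, for every agent $i$ and good $j$:
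\begin{enumerate}
\item $\size(i)=1$ and $\sold(j)=1$.
\item $\cost(i)\le 1$.
\item Every bundle $y$ with $u_i\cdot y>\val(i)$ has $p\cdot y>1$.
\end{enumerate}
The equilibrium is \emph{normalized} if $\min_j p_j=0$. It is \emph{thrifty}\footnote{The term is from \cite{GTV}. The condition says that each agent gets a cheapest optimal bundle. It is the tie-breaking rule under which HZ allocations are Pareto optimal \cite{HZ}.} if, for every agent $i$:
\begin{enumerate}
\setcounter{enumi}{3}
\item Every bundle $y$ with $u_i\cdot y\ge\val(i)$ has $p\cdot y\ge\cost(i)$.
\end{enumerate}
\end{definition}

Multiplying all utilities by the product of their denominators takes polynomial time and affects none of these conditions. So from now on \emph{the utilities are integers}.

\section{The Class FIXP}
\label{sec.FIXP}

FIXP \cite{EY} consists of the search problems that reduce to finding a fixed point of a continuous map from a polytope to itself. The map is given by a straight line program with rational constants and the operations $+,-,*,/,\min,\max$. The reduction must run in polynomial time, and it may recover each coordinate of a solution as a rational affine function of one coordinate of the fixed point. In particular, it may discard coordinates.

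It therefore suffices to construct, in polynomial time, such a program for a map $F$ from a cube to itself, so that every fixed point of $F$ becomes an equilibrium when some designated coordinates are deleted. Brouwer's theorem guarantees that a fixed point exists.

\section{Membership in FIXP}
\label{sec.membership}

The variables are the allocations $x_{ij}$, the prices $p_j$ and the weights $\lambda_i$. Each ranges over $[0,n]$, so the domain is the cube $D=[0,n]^{n^2+2n}$.

{\bf Notation:} The \emph{surplus} of agent $i$ from good $j$ is $s_{ij}=\lambda_i u_{ij}-p_j$, and $s_i^*=\max_j s_{ij}$.

\begin{tcolorbox}[colback=white]
\begin{alg}
\label{alg.F}
{\bf Straight line program for $F$}
\begin{enumerate}
\item For all agents $i$ and goods $j$, compute
\begin{align*}
\drift(x_{ij}) &= 1-\size(i)-(s_i^*-s_{ij}),\\
\drift(p_j) &= \sold(j)-1-\min_k p_k,\\
\drift(\lambda_i) &= 1-\cost(i).
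\end{align*}
\item Replace every variable $z$ by $\min\{n,\ \max\{0,\ z+\drift(z)\}\}$.
\end{enumerate}
\end{alg}
\end{tcolorbox}

This program has $O(n^2)$ operations, does not divide, and maps $D$ to $D$. By Step~2, a point of $D$ is fixed if and only if
\begin{equation}
\text{every variable with positive drift is $n$, and every variable with negative drift is $0$.}
\tag{$*$}\label{eq.star}
\end{equation}
We use \eqref{eq.star} freely in the next two proofs.

\begin{lemma}
\label{lem.feasible}
At a fixed point $(x,p,\lambda)$ of $F$, the following hold for all $i$ and $j$:
\begin{enumerate}
\item $\size(i)=1$, and $i$ buys only goods of surplus $s_i^*$.
\item $\min_k p_k=0$.
\item $\lambda_i>0$ and $\cost(i)\le 1$.
\item $\sold(j)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $\size(i)>1$, every $x_{ij}$ has negative drift and so is $0$, a contradiction. If $\size(i)<1$, take $j$ with $s_{ij}=s_i^*$. Then $x_{ij}$ has positive drift and so is $n\ge 1$, again a contradiction. Hence $\size(i)=1$. The drift of $x_{ij}$ is now $s_{ij}-s_i^*$, so $x_{ij}=0$ whenever $s_{ij}<s_i^*$.

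2. By part 1, $\sum_j\sold(j)=n$, so some good $j$ has $\sold(j)\le 1$. If all prices were positive, $p_j$ would have negative drift and so would be $0$.

3. Suppose $\lambda_i=0$. Then $s_{ij}=-p_j$, so by parts 1 and 2, agent $i$ buys only free goods. Thus $\lambda_i$ has drift $1$ and equals $n$, a contradiction. Hence $\lambda_i>0$, and its drift $1-\cost(i)$ cannot be negative.

4. Suppose $\sold(j)>1$. By part 2, $p_j$ has positive drift, so $p_j=n$. Then $n<p_j\sold(j)\le\sum_i\cost(i)$, contradicting part 3. So each of the $n$ numbers $\sold(j)$ is at most $1$, and they add up to $n$.
\end{proof}

\begin{lemma}
\label{lem.optimal}
At a fixed point $(x,p,\lambda)$ of $F$, every agent $i$ satisfies conditions 3 and 4 of Definition~\ref{def.eq}.
\end{lemma}

\begin{proof}
Every bundle $y$ has $\sum_j s_{ij}y_j\le s_i^*$, and by Lemma~\ref{lem.feasible} the bundle $x_i$ attains this bound. Substituting $s_{ij}=\lambda_iu_{ij}-p_j$ gives
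\[
\lambda_i\,\bigl(u_i\cdot y-\val(i)\bigr)\ \le\ p\cdot y-\cost(i).
\]
Since $\lambda_i>0$, this proves condition 4, and also condition 3 when $\cost(i)=1$.

Suppose $\cost(i)<1$. Then $\lambda_i$ has positive drift, so $\lambda_i=n$. The prices add up to the total spending, which is less than $n$, so every price is less than $n$. If $u_{ik}>u_{ij}$, then $u_{ik}-u_{ij}\ge 1$ by integrality, and therefore $s_{ik}-s_{ij}\ge n-p_k>0$. Hence $i$ buys only favorite goods, and no bundle at all has a higher value than hers.
\end{proof}

By Lemmas~\ref{lem.feasible} and~\ref{lem.optimal}, deleting $\lambda$ from any fixed point of $F$ leaves a normalized, thrifty equilibrium. This proves:

\begin{theorem}
\label{thm.FIXP}
Computing an exact equilibrium of the Hylland-Zeckhauser scheme is in FIXP. This remains true if the equilibrium is required to be normalized and thrifty.
\end{theorem}

\begin{remark}
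The argument does not assume that an equilibrium exists. With Brouwer's theorem, it is also a proof of the existence theorem of \cite{HZ}.
\end{remark}

\section{Characterizing the Fixed Points}
\label{sec.converse}

The map $F$ misses no normalized, thrifty equilibrium. This fact is not needed for Theorem~\ref{thm.FIXP}, and it is the only place where we use LP duality.

\begin{proposition}
If $(x,p)$ is a normalized, thrifty equilibrium, then $(x,p,\lambda)$ is a fixed point of $F$ for some $\lambda$.
\end{proposition}

\begin{proof}
The prices add up to the total spending, so each is at most $n$. They all have drift $0$. By \eqref{eq.star}, it suffices to find for each agent $i$ a weight $\lambda_i\in[0,n]$ such that she buys only goods of maximum surplus, and either $\cost(i)=1$ or $\lambda_i=n$. Let $k$ be a cheapest one of her favorite goods.

{\bf Case 1:} Agent $i$ buys only favorite goods. Thrift gives $\cost(i)\le p_k$, so all the goods she buys have price $p_k$ and hence the same surplus as $k$. Take $\lambda_i=n$. No favorite good has a larger surplus than $k$, and any other good $j$ has $s_{ik}-s_{ij}\ge n-p_k\ge 0$.

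{\bf Case 2:} Agent $i$ buys a good $j$ with $u_{ij}<u_{ik}$. Her bundle maximizes $u_i\cdot y$ over bundles with $p\cdot y\le 1$. By LP duality and complementary slackness, there is an $\alpha\ge 0$ such that $\alpha\,(1-\cost(i))=0$ and she buys only goods $l$ that maximize $u_{il}-\alpha p_l$. Comparing $j$ with $k$ gives
\[
1\le u_{ik}-u_{ij}\le\alpha\,(p_k-p_j)\le\alpha n.
\]
Hence $\alpha\ge 1/n$ and $\cost(i)=1$, and we take $\lambda_i=1/\alpha$.
\end{proof}

\section{Discussion}
\label{sec.discussion}

The proof of Theorem~\ref{thm.FIXP} does not depend on equal budgets or unit supplies. Suppose agent $i$ has a rational budget $b_i>0$, and the goods have positive integer supplies $c_j$ that add up to the number of agents. Replace the constant $1$ by $b_i$ in $\drift(\lambda_i)$ and by $c_j$ in $\drift(p_j)$, and replace the side $n$ of the cube by $K=\max\{1,\sum_i b_i\}$. An oversold good would again earn more than all the money in the market, and an agent who underspends again forces every price below $K$. So both lemmas carry over.

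The map also isolates the nonlinearity of the problem. Since the $u_{ij}$ are constants, two variables are multiplied only in $\cost(i)$, and the rest of $F$ is piecewise linear. The irrational equilibria of \cite{VY} thus arise from the $n$ budget terms alone.

\begin{thebibliography}{CCPY22}

\bibitem[Bra21]{Braverman}
M.~Braverman.
Optimization-friendly generic mechanisms without money.
arXiv:2106.07752, 2021.

\bibitem[CCPY22]{CCPY}
T.~Chen, X.~Chen, B.~Peng and M.~Yannakakis.
Computational hardness of the Hylland-Zeckhauser scheme.
In \emph{SODA}, 2022. arXiv:2107.05746.

\bibitem[CKSS22]{CKSS}
V.~Conitzer, C.~Kroer, E.~Sodomka and N.~E.~Stier-Moses.
Multiplicative pacing equilibria in auction markets.
\emph{Operations Research}, 70(2), 2022. arXiv:1706.07151.

\bibitem[Eav71]{Eaves}
B.~C.~Eaves.
On the basic theorem of complementarity.
\emph{Mathematical Programming}, 1:68--75, 1971.

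\bibitem[EY10]{EY}
K.~Etessami and M.~Yannakakis.
On the complexity of Nash equilibria and other fixed points.
\emph{SIAM Journal on Computing}, 39(6):2531--2597, 2010.

\bibitem[FHHH23]{FHHH}
A.~Filos-Ratsikas, K.~A.~Hansen, K.~H{\o}gh and A.~Hollender.
FIXP-membership via convex optimization: Games, cakes, and markets.
\emph{SIAM Journal on Computing}, special section on FOCS 2021, 2023. arXiv:2111.06878.

\bibitem[GTV22]{GTV}
J.~Garg, Y.~Tao and L.~A.~V\'egh.
Approximating equilibrium under constrained piecewise linear concave utilities with applications to matching markets.
In \emph{SODA}, 2022.

\bibitem[HZ79]{HZ}
A.~Hylland and R.~Zeckhauser.
The efficient allocation of individuals to positions.
\emph{Journal of Political Economy}, 87(2):293--314, 1979.

\bibitem[LTY26]{LTY}
Z.~Liu, Y.~Tao and Y.~Yan.
Settling the complexity of Hylland--Zeckhauser equilibria.
arXiv:2606.06317, 2026.

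\bibitem[Neg60]{Negishi}
T.~Negishi.
Welfare economics and existence of an equilibrium for a competitive economy.
\emph{Metroeconomica}, 12:92--97, 1960.

\bibitem[VY20]{VY}
V.~V.~Vazirani and M.~Yannakakis.
Computational complexity of the Hylland-Zeckhauser scheme for one-sided matching markets.
arXiv:2004.01348, April 2020 (the version described here).
Journal version in \emph{SIAM Journal on Computing}, 54(2):193--232, 2025.

\end{thebibliography}

\end{document}
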